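\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\chara}{char}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}
\newtheorem{quest}[thm]{\bf Question}

\begin{document}

\title{Subadditivity for Koszul cycles in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z_t$ be the $t$-th module of Koszul cycles of a homogeneous ideal $I$ in a polynomial ring $S$. We prove in Theorem \ref{th0} that $\reg Z_t$ is subadditive in $t$ over every field when $\dim S/I=0$, removing the assumption on the characteristic from a theorem of Conca and Murai. When $\dim S/I=1$ subadditivity fails in characteristic $2$, and Theorem \ref{th1} gives a sharp substitute valid over every field. When $\dim S/I=2$ it fails over every field, in all homological positions and by an arbitrarily large amount. We also show in Theorem \ref{thodd} that the bound $\reg Z_t\leq t(\reg I+1)$ holds in dimension $1$ in every characteristic other than $2$. This settles a question of Bruns, Conca and R\"omer.
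\end{abstract}

\maketitle

\section*{Introduction}
Let $S$ be a standard graded polynomial ring over a field $\kk$, let $I$ be a nonzero proper homogeneous ideal and let $M$ be a finitely generated graded module. We write $Z_t(I,M)$ for the cycles in position $t$ of the Koszul complex on minimal generators of $I$ with coefficients in $M$, and we abbreviate $Z_t(I,S)$ to $Z_t$. Bounds for the Castelnuovo-Mumford regularity of these modules go back to Green's work \cite{G} on the syzygies of Veronese varieties. This paper is about the two inequalities
\begin{equation}\label{eq:sub}
\reg Z_{s+t}\leq \reg Z_s+\reg Z_t
\end{equation}
and
\begin{equation}\label{eq:lin}
\reg Z_t(I,M)\leq t(\reg I+1)+\reg M.
\end{equation}
Since $\reg Z_1\leq \reg I+1$, the first implies the second for $M=S$.

Conca and Murai \cite[Thm.3.1]{CM} proved Eq.\eqref{eq:sub} when $\dim S/I=0$ and $\chara\kk$ is $0$ or $>s+t$. Lamei and Nemati \cite[Thm.3.4]{LN} extended it to $\dim S/I=1$, with the same restriction on $\kk$. Earlier, Bruns, Conca and R\"omer had proved Eq.\eqref{eq:lin} when $\dim S/I=0$, and also when $\dim M/IM\leq 1$ and $\chara \kk$ is $0$ or $>t$ \cite[Prop.3.3 and Thm.3.5]{BCR}. They asked whether this last restriction is needed \cite[Question 3.6(1)]{BCR}. Neither inequality holds for all ideals, even for $M=S$, as shown in \cite[Sect.2]{CM} by examples of dimension at least $4$.

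In these papers the characteristic enters through a splitting that requires division by $\binom{s+t}{s}$. We replace it by a splitting that requires no division, and prove that
\begin{equation}\label{eq:mod}
\reg Z_{s+t}(I,M)\leq \reg Z_s+\reg Z_t(I,M)
\end{equation}
holds over every field, provided $\dim M/IM=0$ and $Z_s\neq 0$. In particular Eq.\eqref{eq:sub} is characteristic-free in dimension $0$.

One might expect the same in dimension $1$, but this is false. If $\dim S/I=1$ and the minimal generators of $I$ have degrees $d_1\geq d_2\geq\cdots$, we prove that
\begin{equation}\label{eq:one}
\reg Z_{s+t}\leq \reg Z_s+\reg Z_t+\max\{0,d_{s+1}-2\}
\end{equation}
over every field. In characteristic $2$ the error term is attained for $s=t=1$ and every value $d_2\geq 2$, so Eq.\eqref{eq:lin} fails there too. On the other hand, we prove that Eq.\eqref{eq:lin} holds whenever $\dim M/IM\leq 1$ and $\chara\kk\neq 2$. Finally, for every field and all $s,t\geq 1$, we construct monomial ideals of dimension $2$ for which $\reg Z_{s+t}-\reg Z_s-\reg Z_t$ is arbitrarily large.

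Hence Eq.\eqref{eq:lin} with $M=S$ holds for all ideals of dimension $\delta$ in polynomial rings over $\kk$ if and only if $\delta=0$, or $\delta=1$ and $\chara\kk\neq 2$. The corresponding problem for Eq.\eqref{eq:sub} is now settled except when $\delta=1$ and $\chara \kk$ is an odd prime. We leave that case open, see Question \ref{q}.

\section{Generalities}
This section fixes the notation and contains the splitting on which Eq.\eqref{eq:mod} and Eq.\eqref{eq:one} rest. We refer to \cite[Chap.1]{BH} for Koszul complexes. Modules are finitely generated and graded, and maps have degree $0$.

Let $\mm$ be the maximal homogeneous ideal of $S$. We denote by $a_i(N)$ the top degree of $H^i_\mm(N)$, so that $\reg N=\max_i\{a_i(N)+i\}$; the zero module has top degree $-\infty$. We use freely the behaviour of regularity in short exact sequences, and the right exactness of $H^1_\mm$ on modules of dimension $\leq 1$. The next lemma is \cite[Cor.3.4]{Ca}, see also \cite[Cor.3.1]{EHU}. It holds over every field.

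\begin{lem}\label{tor}
If $\dim \Tor_1^S(N,N')\leq 1$, then $\reg (N\otimes N')\leq \reg N+\reg N'$.
\end{lem}

Let $f_1,\dots,f_m$ be minimal generators of $I$, of degrees $d_1\geq\dots\geq d_m$, and set $D_s=d_1+\dots+d_s$. Let $F=\bigoplus S(-d_i)$, with basis $e_1,\dots,e_m$; we also write $[f_i]$ for $e_i$. The Koszul complex is $K(I,M)=\bigwedge F\otimes M$, with differential determined by $\partial e_i=f_i$. Its cycles, boundaries and homology are $Z_t(I,M)$, $B_t(I,M)$, $H_t(I,M)$. For $M=S$ we write $K_t,Z_t,B_t,H_t$, and we set
$$z_t=\reg Z_t,\qquad C_t=K_{t-1}/B_{t-1}.$$
Note that $Z_t=0$ for $t\geq m$, and that $\reg(K_s\otimes N)=D_s+\reg N$ for $s\leq m$.

For $v=\{v_1<\dots<v_k\}\subset[m]$ put $e_v=e_{v_1}\cdots e_{v_k}$ and $\iota_v=\iota_{v_k}\circ\dots\circ\iota_{v_1}$, where $\iota_i$ is the contraction of $K(I,M)$ with the dual basis element $e_i^*$. Thus $e_w=e_v\cdot\iota_v(e_w)$ if $v\subset w$, and $\iota_v(e_w)=0$ otherwise. The operator $\iota_v$ commutes with $\partial$ up to sign, so it preserves cycles and boundaries.

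The next two lemmas are essentially contained in \cite[Prop.3.3 and Cor.4.2]{LN} and in the proofs of \cite[Prop.5.1]{BCR} and \cite[Prop.3.2]{CM}. We prove them in the form we need.

\begin{lem}\label{coker}
If $1\leq s<m$, then $z_s\geq D_s+1$ and $\reg C_s\leq z_s-2$.
\end{lem}

\begin{proof}
For $\#v=s-1$ we have $\iota_v(Z_s)\subset Z_1\subset \mm F$, and therefore $Z_s\subset \mm K_s$. The cycle $\partial e_{[s+1]}$ involves $e_{[s]}$. Hence so does some homogeneous minimal generator of $Z_s$, and its degree exceeds $D_s$. Now the exact sequence $0\to Z_s\to K_s\to K_{s-1}\to C_s\to 0$ gives
$$\reg C_s\leq\max\{D_{s-1},D_s-1,z_s-2\}=z_s-2.\qedhere$$
\end{proof}

\begin{lem}\label{coeff}
Let $1\leq s<m$ and assume $\dim\Tor_1^S(C_s,N)\leq 1$, which is the case if $\dim N/IN\leq 1$. Then
$$\reg Z_s(I,N)\leq z_s+\reg N\quad\text{and}\quad a_0(H_{s-1}(I,N))\leq z_s+\reg N-2.$$
\end{lem}

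\begin{proof}
The module $C_s$ is locally free outside $V(I)$, so $\Tor_1^S(C_s,N)$ is supported on $\Supp N/IN$. By Lemmas \ref{tor} and \ref{coker} we have $\reg (C_s\otimes N)\leq z_s+\reg N-2$. The second inequality follows because $H_{s-1}(I,N)\subset C_s\otimes N$. The first follows from $D_s<z_s$ and the exact sequence
$$0\to Z_s(I,N)\to K_s\otimes N\to K_{s-1}\otimes N\to C_s\otimes N\to 0.\qedhere$$
\end{proof}

By \cite[Lemma 2.4]{BCR}, the module $Z_{s+t}(I,M)$ is a direct summand of $Z_s(I,Z_t(I,M))$ when $\binom{s+t}{s}\neq 0$ in $\kk$. In general it is a direct summand of a larger module, which we can control.

\begin{prop}\label{split}
Let $s,t\geq 1$ and $r\in\{s,s+1\}$. Set $u=s+t$ and $N=Z_t(I,M)$. There is an exact sequence
$$0\to Z_s(I,N)\to P\to K_r\otimes Z_{u-r}(I,M)\xrightarrow{\ \theta\ } H_{s-1}(I,N)$$
such that $Z_u(I,M)$ is a direct summand of $P$, and $\theta$ vanishes on $K_r\otimes B_{u-r}(I,M)$.
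\end{prop}

\begin{proof}
Put $A=K(I,S)$ and $L=K(I,M)$, and consider the complex $A\otimes L$. It is a differential graded module over $A\otimes A$. There are chain maps
$$j:L\to A\otimes L,\qquad \mu:A\otimes L\to L,$$
where $j$ identifies $L=A\otimes M$ with $A\otimes L_0$ and $\mu$ is the multiplication. Clearly $\mu j$ is the identity.

Let $L_{\leq t}$ be the subcomplex of terms in positions $\leq t$, and let
$$\overline L=L/(N\oplus L_{>t})=L_{\leq t}/N.$$
The first description shows that $\overline L$ is a differential graded $A$-module. The second gives an exact sequence of complexes
$$0\to Y\to X\to Q\to 0,\qquad Y=A\otimes N,\quad X=A\otimes L_{\leq t},\quad Q=A\otimes \overline L.$$
Here $Y$ is $K(I,N)$ shifted by $t$ positions, and $j(L)\subset X$. Taking cycles we obtain
\begin{equation}\label{eq:cyc}
0\to Z_s(I,N)\to Z_u(X)\xrightarrow{\ \pi\ } Z_u(Q)\xrightarrow{\ \kappa\ } H_{s-1}(I,N).
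\end{equation}
This is exact, and the connecting map $\kappa$ vanishes on boundaries.

We now compute $\pi j$, using the change of variables familiar from Koszul complexes on redundant generators. The elements $\xi_i=e_i\otimes 1-1\otimes e_i$ are cycles of $A\otimes A$, hence so are their ordered products $\xi_v$. Expanding $e_w\otimes 1=\prod_{i\in w}(\xi_i+1\otimes e_i)$ yields
$$j(c)=\sum_{v\subset[m]}\xi_v\cdot(1\otimes\iota_v c)\qquad\text{for all }c\in L.$$
Let $c\in Z_u(I,M)$. If $\#v\leq s$, then $\iota_vc$ is a cycle in position $\geq t$, so its class in $\overline L$ is zero. The map $A\otimes L\to Q$ is linear over $A\otimes A$, and so
\begin{equation}\label{eq:pij}
\pi j(c)=\sum_{\#v>s}\xi_v\cdot(1\otimes\overline{\iota_v c}).
\end{equation}
For $\#v>s$ let $v'$ consist of the $r$ smallest elements of $v$ and let $v''=v\setminus v'$. Then $\iota_v=\iota_{v''}\iota_{v'}$. Define maps
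$$Z_u(I,M)\xrightarrow{\ \beta\ }K_r\otimes Z_{u-r}(I,M)\xrightarrow{\ \gamma\ }Z_u(Q)$$
by
$$\beta(c)=\sum_{\#w=r}e_w\otimes\iota_wc,\qquad
\gamma\Big(\sum_{\#w=r}e_w\otimes c_w\Big)=\sum_{\#v>s}\xi_v\cdot(1\otimes\overline{\iota_{v''}c_{v'}}).$$
Each summand in the last expression is a product of cycles, and it is a boundary if $c_{v'}$ is one. By Eq.\eqref{eq:pij} we have $\pi j=\gamma\beta$.

Set $\theta=\kappa\gamma$ and
$$P=\{(x,y)\in Z_u(X)\oplus (K_r\otimes Z_{u-r}(I,M))\ :\ \pi(x)=\gamma(y)\}.$$
The required sequence is the pull-back of Eq.\eqref{eq:cyc} along $\gamma$. The map $c\mapsto (j(c),\beta(c))$ sends $Z_u(I,M)$ into $P$, and $(x,y)\mapsto\mu(x)$ is a left inverse of it.
\end{proof}

\section{Examples}
We give two families of ideals violating Eq.\eqref{eq:sub}. In both, $R=\kk[y_1,y_2]$ and $S$ is obtained from $R$ by adjoining variables $x_i$. The first family has dimension $1$.

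\begin{prop}\label{ex1}
Let $\chara\kk=2$ and $d\geq 2$. Let $l_1,\dots,l_d\in R$ be pairwise non-proportional linear forms, and set
$$I=(x_1^2,\dots,x_d^2)+(x_1,l_1)(x_2,l_2)\cdots(x_d,l_d)\subset S=R[x_1,\dots,x_d].$$
Then $\dim S/I=1$, $\reg I=d$ and $\reg Z_2\geq 3d$.
\end{prop}

\begin{proof}
For $\sigma\subset[d]$ let $\sigma^c$ be its complement, $x_\sigma=\prod_{i\in\sigma}x_i$ and $l_\sigma=\prod_{i\in\sigma}l_i$. The minimal generators of $I$ are the $x_i^2$ and the $g_\sigma=x_\sigma l_{\sigma^c}$. As an $R$-module,
$$S/I=\bigoplus_{\sigma\neq[d]}x_\sigma\cdot R/(l_{\sigma^c}).$$
Each summand has dimension $1$ and regularity $d-1$, which proves the first two claims. By Lemma \ref{coker}, it remains to find a nonzero $\mm$-torsion element of degree $3d-2$ in $H_1\subset C_2$.

We work in multidegree $(1,\dots,1)$ with respect to the $x_i$. This part of $K_1$ is the free $R$-module on the elements $E_\sigma=x_{\sigma^c}[g_\sigma]$, of degree $2d-\#\sigma$. Put $G_\sigma=l_\sigma E_\sigma$. The corresponding part of $B_1$ is generated over $R$ by
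\begin{equation}\label{eq:rel}
\partial\big(x_\rho[g_\sigma][g_\tau]\big)=l_\rho(G_\tau-G_\sigma),
\end{equation}
where $[d]$ is the disjoint union of $\rho,\sigma,\tau$, and $\sigma\neq\tau$. Consider
$$c=l_3\cdots l_d\,(G_{\{1\}}-G_\emptyset).$$
It has degree $3d-2$, and it is a cycle because $\partial G_\sigma=l_{[d]}x_{[d]}$ for every $\sigma$.

We compute modulo $B_1$. Taking $\rho=\emptyset$ in Eq.\eqref{eq:rel} gives $G_\sigma\equiv G_{\sigma^c}$. Set $\Delta_i=G_{[i]}-G_{[i-1]}$. Taking $\rho=\{i\}$ and $\sigma=[i-1]$ then gives $l_i\Delta_i\equiv 0$. Moreover $\sum_i\Delta_i=G_{[d]}-G_\emptyset\equiv 0$. Hence
$$c=l_3\cdots l_d\,\Delta_1\equiv-l_3\cdots l_d\,\Delta_2.$$
So the class of $c$ in $H_1$ is killed by $l_1$ and $l_2$. It is also killed by $x_i^2\in I$ for all $i$, and thus it is $\mm$-torsion.

To see that this class is nonzero we use residues. If $\psi$ is a homogeneous rational function of degree $-2$ in $y_1,y_2$, let $\res_i\psi$ be the residue of $\psi\cdot(y_2\,\mathrm dy_1-y_1\,\mathrm dy_2)$ at the zero of $l_i$ in $\mathbb P^1$. On the component of degree $3d-2$ of $\bigoplus RE_\sigma$ define a $\kk$-linear form by
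$$\varphi(hE_\sigma)=\sum_{i\in\sigma}\res_i\frac{h}{l_\sigma l_{[d]}}\qquad(h\in R_{d-2+\#\sigma}).$$
For $h\in R_{d-2-\#\rho}$ and $\psi=h/(l_\sigma l_\tau)$ we get
$$\varphi\big(hl_\rho(G_\tau-G_\sigma)\big)=\sum_{i\in\tau}\res_i\psi-\sum_{i\in\sigma}\res_i\psi.$$
In characteristic $2$ this is the sum of all the residues of $\psi$, which is $0$. So $\varphi$ vanishes on boundaries, whereas $\varphi(c)=\res_1(1/l_1l_2)\neq 0$.
\end{proof}

\begin{ex}\label{small}
The forms $y_1,y_2,y_1+y_2$ are available over every field of characteristic $2$. They give an ideal of dimension $1$ in five variables with $\reg Z_2\geq 9>8=2\reg Z_1$.
\end{ex}

The second family has dimension $2$, and the field is arbitrary. Its shape was suggested by Conca's examples \cite{Co} of ideals whose powers have large regularity.

\begin{prop}\label{ex2}
Let $u\geq 2$ and $\nu\geq 1$. Set $S=R[x_0,\dots,x_u]$, $\nn=(x_0,\dots,x_u)$ and
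$$I_\nu=\nn^u+(y_1^\nu x_0^{u-1},\ y_2^\nu x_1^{u-1},\dots,\ y_2^\nu x_u^{u-1}).$$
Then $\dim S/I_\nu=2$ and $\reg I_\nu=\nu+u-1$. Furthermore:
\begin{itemize}
\item[(1)] $\reg Z_u(I_\nu,S)\geq(u+1)(\nu+u-1)$;
\item[(2)] $\reg Z_v(I_\nu,S)\leq v(\nu-1)+\reg Z_v(I_1,S)$ for $1\leq v<u$.
\end{itemize}
\end{prop}

\begin{proof}
Put $k=u-1$. Call the monomial generators of $\nn^u$ \emph{pure}, and the remaining generators $g_0,\dots,g_u$ \emph{mixed}. The radical of $I_\nu$ is $\nn$. The module $I_\nu/\nn^u$ is killed by $\nn$ and is $R$-free on the $g_i$, so $\reg I_\nu=\nu+k$.

Let $c\neq 0$ be a cycle in position $v\geq 1$, homogeneous of $x$-degree $vk+q$. Write $c=\sum_j c_j$, where $c_j$ involves the basis elements with exactly $j$ pure factors. The coefficients of $c_j$ have $x$-degree $q-j$. Let $J$ be the largest index with $c_J\neq 0$. We claim that
\begin{equation}\label{eq:alt}
J=v\leq q\qquad\text{or}\qquad J\leq q-k.
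\end{equation}
If $J=v$ this is clear. Suppose $J<v$. The part of the equation $\partial c=0$ with $J$ pure factors says that the coefficient in $c_J$ of each product of pure basis elements is a cycle of the Koszul complex on $g_0,\dots,g_u$, in position $v-J>0$. Over the fraction field of $R$, this is the Koszul complex of the regular sequence $x_0^k,\dots,x_u^k$. So these cycles are boundaries there, and $q-J\geq k$. The claim follows.

(1) Take $v=u$ and $q\leq k$. Then Eq.\eqref{eq:alt} forces $q=k$ and $J=0$. Thus $Z_u$ vanishes in $x$-degrees below $(u+1)k$, and its elements of $x$-degree $(u+1)k$ have the form $\lambda\,\partial([g_0]\cdots[g_u])$ with $\lambda$ in the fraction field of $R$. Since $\lambda y_1^\nu$ and $\lambda y_2^\nu$ lie in $R$, so does $\lambda$. Therefore $\partial([g_0]\cdots[g_u])$ is a minimal generator of $Z_u$. Its degree is $(u+1)(\nu+k)$.

(2) First let $\nu=1$. We show that $Z_v/(y_1,y_2)Z_v$ lives in $y$-degrees $\leq v$. Let $c\in Z_v$ be multihomogeneous, of degree $\alpha_i$ in $y_i$, with $\alpha_1+\alpha_2>v$. Since $v\leq k$, Eq.\eqref{eq:alt} gives $q\geq v$. So the coefficients of $c_0$ lie in $\nn^v$. Consider the $1$-cycles
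$$x_l[g_i]-(g_i/x_i^k)[x_lx_i^k]\qquad(0\leq i,l\leq u).$$
A product of $v$ of them has $y$-degree $v$, and its part without pure factors is $x_{l_1}\cdots x_{l_v}[g_{i_1}]\cdots[g_{i_v}]$. After subtracting an element of $(y_1,y_2)Z_v$ we may therefore assume $c_0=0$. Then every basis element occurring in $c$ has degree $\leq 1$ in $y_1$ and $\leq v-1$ in $y_2$. As $\alpha_1>1$ or $\alpha_2>v-1$, the element $c$ is divisible in $K_v$ by $y_1$ or by $y_2$. The quotient is again a cycle, so $c\in(y_1,y_2)Z_v$.

The sequence $y_1,y_2$ is regular on the second syzygy module $Z_v$. Hence
$$\Tor^S(Z_v,\kk)=\Tor^{\kk[x_0,\dots,x_u]}(Z_v/(y_1,y_2)Z_v,\kk),$$
and all shifts in the minimal resolution of $Z_v(I_1,S)$ have $y$-degree $\leq v$. The flat substitution $y_i\mapsto y_i^\nu$ turns this resolution into the minimal resolution of $Z_v(I_\nu,S)$. It multiplies $y$-degrees by $\nu$ and preserves $x$-degrees, which proves (2).
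\end{proof}

\begin{cor}\label{dim2}
Let $\kk$ be any field, $\delta\geq 2$ and $s,t\geq 1$. Then $\reg Z_{s+t}-\reg Z_s-\reg Z_t$ is unbounded above on the monomial ideals of dimension $\delta$ in $s+t+\delta+1$ variables, and so is $\reg Z_{s+t}-(s+t)(\reg I+1)$.
\end{cor}

\begin{proof}
Take $u=s+t$ in Proposition \ref{ex2}. Both differences are at least $\nu$ minus a constant. Adjoining $\delta-2$ further variables does not change any regularity.
\end{proof}

\begin{ex}\label{five}
The ideal $(x_0,x_1,x_2)^2+(y_1^2x_0,y_2^2x_1,y_2^2x_2)$ has dimension $2$ and satisfies $\reg Z_2\geq 9>8=2\reg Z_1$ over every field.
\end{ex}

\section{The $0$-dimensional case}

\begin{thm}\label{th0}
Let $\kk$ be any field and assume $\dim S/I=0$. Then
$$\reg Z_{s+t}\leq\reg Z_s+\reg Z_t$$
for all $s,t\geq 0$.
\end{thm}

The cases $s=0$ and $s\geq m$ are trivial, and the others follow by taking $M=S$ in the next statement. Compared with \cite[Prop.3.2]{CM}, it has no assumption on the characteristic or on the depth of $M$, and $S/I$ may have any dimension.

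\begin{prop}\label{mod}
Assume $\dim M/IM=0$. For $1\leq s<m$ and $t\geq 0$ one has
$$\reg Z_{s+t}(I,M)\leq\reg Z_s+\reg Z_t(I,M).$$
\end{prop}

\begin{proof}
Set $N=Z_t(I,M)$ and $b=z_s+\reg N$. Since $\Supp N\subset\Supp M$, the modules $N/IN$ and $H_{s-1}(I,N)$ have finite length. By Lemma \ref{coeff},
$$\reg Z_s(I,N)\leq b\qquad\text{and}\qquad a_0(H_{s-1}(I,N))\leq b-2.$$
This settles the case $t=0$. For $t\geq 1$ apply Proposition \ref{split} with $r=s$. The image $W$ of $\theta$ has finite length, so $\reg W\leq b-2$. Therefore, by Lemma \ref{coker},
$$\reg\ker\theta\leq\max\{D_s+\reg N,\ \reg W+1\}\leq b.$$
The module $P$ is an extension of $\ker\theta$ by $Z_s(I,N)$. Hence $P$ and its direct summand $Z_{s+t}(I,M)$ have regularity at most $b$.
\end{proof}

As a consequence, in dimension $0$ the bound for Koszul homology obtained in \cite[Thm.4.5]{LN} from Eq.\eqref{eq:sub} is valid over every field.

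\begin{cor}
Assume $\dim S/I=0$ and set $h_i=\reg H_i$. If $s,t\geq 1$ and $s+t<m$, then
$$h_{s+t-1}\leq s+t+\max\{h_j-j:j<s\}+\max\{h_j-j:j<t\}.$$
\end{cor}

\begin{proof}
Since $H_{s+t-1}$ is a submodule of finite length of $C_{s+t}$, Lemma \ref{coker} and Theorem \ref{th0} give $h_{s+t-1}\leq z_s+z_t-2$. Now use the inequality $z_i\leq i+1+\max\{h_j-j:j<i\}$, which holds for $0<i<m$ over every field by \cite[Thm.4.3]{LN}.
\end{proof}

\section{The $1$-dimensional case}
We begin with a bound that implies Eq.\eqref{eq:one}.

\begin{thm}\label{th1}
Let $\kk$ be any field and assume $\dim S/I\leq 1$. If $s,t\geq 1$ and $s+t<m$, then
$$z_{s+t}\leq z_t+\max\{z_s,\ D_{s+1}-1\}\leq z_s+z_t+\max\{0,d_{s+1}-2\}.$$
In particular, Eq.\eqref{eq:sub} holds for ideals generated in degrees $\leq 2$.
\end{thm}

The proof needs one more lemma.

\begin{lem}\label{step}
If $\dim S/I\leq 1$ and $1\leq t<m$, then $a_1(H_{t-1})\leq z_t-3$ and $z_{t-1}\leq z_t-1$.
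\end{lem}

\begin{proof}
Consider the exact sequence $0\to H_{t-1}\to C_t\to B_{t-2}\to 0$, where $B_{-1}=0$. We have $H^0_\mm(B_{t-2})=0$ and $\dim H_{t-1}\leq 1$. So $H^1_\mm(H_{t-1})$ embeds in $H^1_\mm(C_t)$, and each $H^i_\mm(B_{t-2})$ is a quotient of $H^i_\mm(C_t)$. Lemma \ref{coker} now gives $a_1(H_{t-1})\leq z_t-3$ and $\reg B_{t-2}\leq z_t-2$. Finally,
$$z_{t-1}\leq\max\{D_{t-1},\reg B_{t-2}+1\}\leq z_t-1.\qedhere$$
\end{proof}

\begin{proof}[Proof of \ref{th1}]
Set $b=z_t+\max\{z_s,D_{s+1}-1\}$, and apply Proposition \ref{split} with $M=S$ and $r=s+1$. The image $W$ of $\theta$ is a submodule of $H_{s-1}(I,Z_t)$ and a quotient of $K_{s+1}\otimes H_{t-1}$. So it has dimension $\leq 1$, and Lemmas \ref{coeff} and \ref{step} give
$$a_0(W)\leq z_s+z_t-2,\qquad a_1(W)\leq D_{s+1}+z_t-3.$$
Hence $\reg W\leq b-1$. Using Lemma \ref{step} again, we get
$$\reg\ker\theta\leq\max\{D_{s+1}+z_{t-1},\ \reg W+1\}\leq b.$$
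By Lemma \ref{coeff} we also have $\reg Z_s(I,Z_t)\leq b$. Thus $z_{s+t}\leq\reg P\leq b$. The second inequality of the theorem follows from $D_s\leq z_s-1$.
\end{proof}

\begin{cor}\label{sharp}
Assume $\dim S/I\leq 1$ and set $d=\reg I$. Over every field,
$$\reg Z_t\leq t(d+1)+\max\{0,d-2\}.$$
The ideals of Proposition \ref{ex1} attain this bound for $t=2$, and they attain the bounds of Theorem \ref{th1} for $s=t=1$.
\end{cor}

\begin{proof}
The bound is clear for $t\leq 1$. For $t\geq 1$ and $t+1<m$, Theorem \ref{th1} gives
$$z_{t+1}\leq d+1+\max\{z_t,(t+1)d-1\}.$$
Since $(t+1)d-1\leq t(d+1)+d-2$, the bound follows by induction. For the ideals of Proposition \ref{ex1} we have $z_1=d+1$ and $d_1=d_2=d$, so each of these upper bounds for $z_2$ equals $3d$.
\end{proof}

Next we show that $2$ is the only prime which has to be excluded from \cite[Thm.3.5]{BCR}.

\begin{thm}\label{thodd}
Assume $\chara\kk\neq 2$ and $\dim M/IM\leq 1$. Then, for every $t\geq 0$,
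\begin{align*}
\reg Z_t(I,M)&\leq t(\reg I+1)+\reg M,\\
\reg H_t(I,M)&\leq (t+1)(\reg I+1)+\reg M-2.
\end{align*}
\end{thm}

\begin{proof}
Set $d=\reg I$ and $b_t=t(d+1)+\reg M$. Let $N$ be a module with $\Supp N\subset\Supp M$. The modules $\Tor_1^S(S/I,N)$, $\Tor_1^S(I,N)$ and $\Tor_1^S(I,I\otimes N)$ are supported on $\Supp M/IM$. Since $2$ is invertible, $\bigwedge^2I$ is a direct summand of $I\otimes I$. So Lemma \ref{tor} gives
\begin{equation}\label{eq:wedge}
\reg N/IN\leq\reg N+d-1,\qquad\reg\Big({\textstyle\bigwedge^2}I\otimes N\Big)\leq\reg N+2d.
\end{equation}
Both modules in Eq.\eqref{eq:wedge} have dimension $\leq 1$, because $\bigwedge^2I$ is supported on $V(I)$.

Write $L_t=K_t(I,M)$ and $N_t=Z_t(I,M)$, and set
$$\Theta_t=L_{t+1}/(F\cdot N_t).$$
We prove by induction on $t$ that
\begin{equation}\label{eq:ind}
\reg N_t\leq b_t,\qquad\dim\Theta_t\leq 1,\qquad a_1(\Theta_t)\leq b_{t+1}-3,
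\end{equation}
and we obtain the bound for the homology along the way. For $t=0$ we have $N_0=M$ and $\Theta_0=0$. Assume that Eq.\eqref{eq:ind} holds for $t$.

The differential maps $F\cdot N_t$ onto $IN_t$. So the first term of the exact sequence
$$0\to B_t(I,M)/IN_t\to N_t/IN_t\to H_t(I,M)\to 0$$
is a quotient of $\Theta_t$, and its $a_1$ is at most $b_{t+1}-3$. The middle term has regularity at most $b_{t+1}-2$ by Eq.\eqref{eq:wedge}. All three terms have dimension $\leq 1$, hence $\reg H_t(I,M)\leq b_{t+1}-2$. It follows that $\reg B_t(I,M)\leq b_{t+1}-1$. As $\reg L_{t+1}\leq (t+1)d+\reg M$, we get $\reg N_{t+1}\leq b_{t+1}$.

It remains to treat $\Theta_{t+1}$. Consider the multiplication map $\bigwedge^2F\otimes N_t\to\Theta_{t+1}$. We have $Z_1\cdot N_t\subset N_{t+1}$ and $\bigwedge^2I=\bigwedge^2F/(F\cdot Z_1)$, so this map factors through $\bigwedge^2I\otimes N_t$. Its cokernel is a quotient of $L_{t+2}/(F\cdot F\cdot N_t)$, and hence of $F\otimes\Theta_t$. Therefore $\dim\Theta_{t+1}\leq 1$, and Eq.\eqref{eq:wedge} gives
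$$a_1(\Theta_{t+1})\leq\max\{b_t+2d-1,\ d+a_1(\Theta_t)\}\leq b_{t+2}-3.\qedhere$$
\end{proof}

Combining Theorem \ref{th0}, Theorem \ref{thodd}, Example \ref{small} and Corollary \ref{dim2}, we obtain the classification stated in the introduction.

\begin{cor}
Fix a field $\kk$ and an integer $\delta\geq 0$. The inequality $\reg Z_t\leq t(\reg I+1)$ holds for all $t$ and all homogeneous ideals of dimension $\delta$ in polynomial rings over $\kk$ if and only if $\delta=0$, or $\delta=1$ and $\chara\kk\neq 2$.
\end{cor}

\begin{rem}
Suppose $\binom{s+t}{s}\neq 0$ in $\kk$. By \cite[Lemma 2.4]{BCR} and Lemma \ref{coeff}, Eq.\eqref{eq:sub} holds as soon as $\dim\Tor_1^S(C_s,Z_t)\leq 1$. This covers the case $\dim S/I\leq 1$, as in \cite{LN}. It also covers every ideal in at most four variables, because $Z_t$ is free at primes of height $\leq 2$. So, when $\chara\kk\neq 2$, Example \ref{five} has both the smallest dimension and the smallest number of variables that an ideal with $\reg Z_2>2\reg Z_1$ can have.
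\end{rem}

We have not been able to decide the following.

\begin{quest}\label{q}
Does Eq.\eqref{eq:sub} hold when $\dim S/I=1$ and $\chara\kk$ is an odd prime dividing $\binom{s+t}{s}$?
\end{quest}

By Theorems \ref{th1} and \ref{thodd}, a counterexample would have to satisfy $z_s\leq D_{s+1}-2$, $z_t\leq D_{t+1}-2$ and $z_s+z_t<(s+t)(\reg I+1)$.

\end{document}
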